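\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lessapprox}
\newcommand{\wn}{w^{\mathrm{near}}}
\newcommand{\wf}{w^{\mathrm{far}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{flushleft}
{\bf\Large Global regularity and scattering near the ferromagnetic state for the undamped chiral Landau--Lifshitz equation in two dimensions}
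\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Landau--Lifshitz equation in the plane with Dzyaloshinskii--Moriya interaction and without damping. The interaction may be of any type and strength, and the potential has a nondegenerate isotropic minimum. We prove that small, smooth and localized perturbations of the ferromagnetic state are global and scatter to free spin waves. The problem is a quadratic derivative Schr\"odinger equation with a circle of space-time resonances and no null structure. We compute the leading effect of these resonances, and find that the sharp rate of scattering is $t^{-1/2}$. The proof also gives small data scattering for $i\partial_tu+\Delta u-u=F(u)$ on $\R^2$, for every smooth $F(u)=O(|u|^2)$.
\end{abstract}

\begin{flushleft}
{\em Keywords and phrases:} Landau--Lifshitz equation; Dzyaloshinskii--Moriya interaction; global regularity; scattering; space-time resonance.\\
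{\em Mathematics Subject Classification:} 35Q55, 35Q60, 35B40, 35P25.
\end{flushleft}

\section{Introduction}

We study the Cauchy problem for the Landau--Lifshitz equation with Dzyaloshinskii--Moriya interaction (DMI):
\begin{equation}\label{LL}
\begin{cases}
\partial_tm=m\times\Big(\Delta m-2\sum_{j=1}^2d_j\times\partial_jm-\nabla W(m)\Big),\\
m(0,x)=m_0(x),
\end{cases}
\end{equation}
where $m:\R\times\R^2\to\mathbb S^2$, $d_1,d_2\in\R^3$ and $W\in C^\infty(\mathbb S^2)$. This is the Hamiltonian flow of the energy
\[
\int_{\R^2}\Big(\frac12|\nabla m|^2+\sum_jm\cdot(d_j\times\partial_jm)+W(m)\Big)dx .
\]
The model case is
\begin{equation}\label{model}
d_j=\kappa e_j,\qquad W(m)=h_0(1-m_3)+\tfrac{k_0}2(1-m_3^2),
\end{equation}
in which the DMI is the helicity $\kappa\,m\cdot\operatorname{curl}m$. It is the standard model for chiral skyrmions \cite{Mel,DM}. The question we address is whether small perturbations of the ferromagnetic state $m\equiv e_3$ stay smooth for all time and disperse.

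If $d_j=0$ and $W=0$, then \eqref{LL} is the Schr\"odinger map equation. Its nonlinearity is cubic, and small data are global by Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT}. The DMI adds a quadratic term with a derivative, and much less is known. Shimizu \cite{Sh1} proved local well-posedness in the plane for the helicity term, and global weak solutions are studied in \cite{CQ}. For the dynamics with Gilbert damping, see \cite{DM,Sh2}. Without damping, asymptotic stability has recently been obtained for domain walls in one dimension \cite{IMS,LWZ}; the obstacles that the DMI creates for long-time estimates are discussed in \cite{IMS}. To our knowledge, small data global regularity for the undamped equation in the plane has been open. Our purpose is to prove it and to find the asymptotic behavior of the solutions.

\subsection{Main result}

\begin{Ass}\label{A}
For some $\mu>0$, $W(m)=W(e_3)+\frac\mu2(m_1^2+m_2^2)+O(|m-e_3|^3)$.
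\end{Ass}

For \eqref{model} this means $\mu=h_0+k_0>0$. No condition is imposed on $d_1,d_2$. By scaling we take $\mu=1$. Put $\mathbf c=(d_1\cdot e_3,d_2\cdot e_3)$ and
\begin{equation}\label{stereo}
w(t,x)=\frac{m_1+im_2}{1+m_3}(t,x-2t\mathbf c).
\end{equation}
Since $m\times(d_j\times\partial_jm)=-(d_j\cdot m)\partial_jm$, equation \eqref{LL} takes the form
\begin{equation}\label{NLS}
i\partial_tw+\Delta w-w=\cN(w):=\frac{2\nu\bar w}{1+\nu|w|^2}\nabla w\cdot\nabla w-i\,b(w)\cdot\nabla w+F(w),
\end{equation}
with $\nu=1$, $b_j=-2d_j\cdot(m-e_3)$ and $F=\frac12(1+|w|^2)^2\partial_{\bar w}W-w$.

We treat \eqref{NLS} for any $\nu\in\R$ and any functions $b$ and $F$, smooth near $0\in\mathbb C$, such that
\begin{equation}\label{hyp}
b(w)\in\R^2,\qquad b(0)=0,\qquad F(w)=O(|w|^2).
\end{equation}
Let $Q(w)$ be the quadratic part of $\cN(w)$. The terms of $Q(w)$ that do not contain $\bar w$ add up to $w\,q(D)w$, where $D=-i\nabla$ and
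\[
q(\eta)=\partial_wb(0)\cdot\eta+\tfrac12\partial_w^2F(0).
\]

We write $U(t)=e^{it(\Delta-1)}$, $\hat h(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}h\,dx$ and $\|h\|_{H^{k,k}}=\|h\|_{H^k}+\|\langle x\rangle^kh\|_{L^2}$. Fix a smooth radial function $\chi$ that equals $1$ for $0.6\le|\eta|\le0.8$ and is supported in $0.55\le|\eta|\le0.85$. Set
\[
\Xi(\tau)=\int_1^\infty e^{is\tau}\,\frac{ds}s,\qquad \eta_\theta=\frac1{\sqrt2}(\cos\theta,\sin\theta).
\]

\begin{Thm}[Small data scattering with the sharp rate]\label{T}
There is an integer $N$ with the following property. Assume \eqref{hyp}. If $w_0\in\cS(\R^2)$ and $\ep_0=\|w_0\|_{H^{2N,2N}}$ is sufficiently small, then \eqref{NLS} has a unique solution $w\in C(\R;\cS)$ with $w(0)=w_0$, and $\sup_t\|w(t)\|_{H^N}\lesssim\ep_0$. Moreover:
\begin{itemize}
\item For $t\ge1$,
\begin{equation}\label{Tdecay}
\|w(t)\|_{L^4}+\|w\|_{L^2([t,\infty);L^\infty)}\lesssim\ep_0t^{-0.499}.
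\end{equation}
\item There is $w_+\in H^N$, with $\chi\hat w_+$ continuous and $O(\ep_0)$, such that for $t\ge1$
\begin{equation}\label{Tasym}
\widehat{U(-t)w(t)}(\xi)=\hat w_+(\xi)+\frac14\big(q\chi^2\hat w_+^2\big)\Big(\frac\xi2\Big)\,\Xi\Big(t\Big(\frac{|\xi|^2}2-1\Big)\Big)+O_{L^2}\big(\ep_0^2t^{-0.5001}\big).
\end{equation}
In particular,
\begin{equation}\label{Tlimit}
\lim_{t\to\infty}t\,\|w(t)-U(t)w_+\|_{L^2}^2=\frac\pi8\int_0^{2\pi}|q(\eta_\theta)|^2|\hat w_+(\eta_\theta)|^4\,d\theta .
\end{equation}
\item Let $\phi\in\cS$ with $(q\hat\phi)(\eta_\theta)\not\equiv0$. If $w_0=\sigma\phi$ and $\sigma>0$ is small, the limit \eqref{Tlimit} is positive.
\end{itemize}
\end{Thm}

The function $\bar w(-t)$ solves an equation of the same class, so there are corresponding statements as $t\to-\infty$. Through \eqref{stereo} we obtain the following.

\begin{Cor}[Asymptotic stability of the ferromagnetic state]\label{C}
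Let $d_1,d_2\in\R^3$ be arbitrary, and let Assumption \ref{A} hold, normalized by $\mu=1$. If $m_0-e_3\in\cS$ is sufficiently small in $H^{2N,2N}$, then \eqref{LL} has a unique global solution with $m-e_3\in C(\R;\cS)$. The difference $m(t)-e_3$ remains small in $H^N$ and tends to zero uniformly as $t\to\pm\infty$. There are $w_\pm\in H^N$ such that the function \eqref{stereo} satisfies $w(t)-U(t)w_\pm\to0$ in $H^s$ for all $s<N$, at the rate $O(|t|^{-1/2})$ in $L^2$.
\end{Cor}

\begin{Rem}
\begin{enumerate}
\item For \eqref{model} one has $q(\eta)=-2\kappa(\eta_1-i\eta_2)$, and the limit \eqref{Tlimit} is $\frac\pi4\kappa^2\int|\hat w_+(\eta_\theta)|^4d\theta$. Hence the rate is optimal for every $\kappa\ne0$.
\item Large $\kappa$, for which $e_3$ does not minimize the energy, is included.
\item We do not treat $\mu=0$, potentials with an anisotropic Hessian, or data that are only small in energy. We have not tried to make $N$ small.
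\end{enumerate}
\end{Rem}

\begin{Rem}
With $\nu=0$ and $b=0$, Theorem \ref{T} applies to $i\partial_tu+\Delta u-u=\lambda_1u^2+\lambda_2|u|^2+\lambda_3\bar u^2$ for all $\lambda_j\in\mathbb C$. The term $-u$ cannot be gauged away, and it changes the resonances. Without it, Germain, Masmoudi and Shatah \cite{GMS} obtain global solutions when the nonlinearity carries a derivative at low frequencies, Liu \cite{Liu} obtains almost global solutions for $\lambda_2=0$, and small solutions with the nonlinearity $|u|^2$ can blow up \cite{IW}.

The closest earlier work in terms of resonance structure is that of Deng, Ionescu and Pausader \cite{DIP} on the two-dimensional Euler--Maxwell system, which is of Klein--Gordon type. Their energy estimate uses a gain of one derivative in the resonant terms, which comes from the structure of that system. We do not need such a cancellation.
\end{Rem}

\subsection{Difficulty with a standard normal form}

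Free waves decay like $t^{-1}$, so quadratic terms cannot be treated by their size alone. Let $f(t)=U(-t)w(t)$ be the profile. In Duhamel's formula for $f$, the product of two waves with frequencies $\eta$ and $\zeta$ oscillates like $e^{it\Phi}$, where
\begin{equation}\label{phase}
\Phi=(|\eta+\zeta|^2+1)-(|\eta|^2+1)-(|\zeta|^2+1)=2\eta\cdot\zeta-1 .
\end{equation}
This vanishes on a hypersurface, so the normal form of Shatah \cite{Sha} is singular. On the circle $\eta=\zeta=\eta_\theta$ the two waves also have the same group velocity. They feed a second harmonic at $|\xi|=\sqrt2$, which is the middle term of \eqref{Tasym}.

Bernicot and Germain \cite{BG} showed that resonances of this kind spoil the $t^{-1}$ decay already for the second iterate. On the other hand, the derivative in \eqref{NLS} calls for energy estimates. With decay $t^{-1+\gamma}$, Gronwall's inequality gives only a bound of the form $\exp(Ct^\gamma)$.

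\subsection{An approach through dyadic increments}

We control the quadratic variation of $f$ on each interval $[T,2T]$, and show that it is essentially $T^{-1/2}$. There are three ingredients.

First, a product of two free waves is a wave of twice the mass, whose profile lies in the same disk as the two original profiles. The local smoothing estimate then bounds the resonant Duhamel term with no regularity in time (Lemma \ref{L:kato}). The device of estimating a non-gauge-invariant term through the flow that carries its extra quadratic phase is used by Kawamoto, Masaki and Miyazaki \cite{KMM}. There the generator is a harmonic oscillator and can be inverted. Here the relevant energy lies in the continuous spectrum.

Second, multiplication by $w$, conjugated by the free flow and integrated over $[T,2T]$, has norm $O(T^{-1/20})$ on frequencies below $T^{1/100}$. This follows from two short kernel estimates (Lemma \ref{L:tri}). It controls every interaction with a recently created part of the solution, and also the moderate frequencies in the energy estimate.

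Third, higher frequencies quickly leave the region where $w$ is not negligible. A positive commutator estimate, in the manner of Doi \cite{Doi}, turns this into a gain.

Several ideas come from earlier work. From \cite{DIP} we take the use of many rotation vector fields, the spatial localization of the profile, and the use of a $TT^*$ bound for resonant energy terms. The separation of the input and output frequencies of space-time resonances goes back to Germain \cite{Ge}. The skew-adjointness of the DMI term at top order was exploited in \cite{Sh1}.

\medskip
Section \ref{S2} contains the local theory and the estimates for free waves. In Section \ref{S3} we state a bootstrap proposition, prove it, and then derive the asymptotics.

\section{Preliminaries}\label{S2}

\subsection{Notations}

We write $u^+=u$, $u^-=\bar u$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^2)}$. Let $\Omega=x_1\partial_2-x_2\partial_1$, $Z^\alpha=\partial_1^{\alpha_1}\partial_2^{\alpha_2}\Omega^{\alpha_3}$ and
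\[
\|u\|_{E^k}=\sum_{|\alpha|\le k}\|Z^\alpha u\|_2\sim\|(1-\Delta-\Omega^2)^{k/2}u\|_2 .
\]
Then $\|u\|_{E^k}\lesssim\|u\|_{H^{2k,2k}}$. Fix an even $\varphi\in C_c^\infty((-1,1);[0,1])$ with $\varphi=1$ on $[-\frac12,\frac12]$. Put $P_\lambda=\varphi(|D|/\lambda)$ and, for $\lambda\ge1$, $\Pi_\lambda=P_\lambda\varphi(-i\Omega/\lambda)$. These operators and $Z^\alpha$ commute with $U(t)$. For $k\le n$,
\begin{equation}\label{tail}
\|(1-P_\lambda)u\|_{E^k}+\|(1-\Pi_\lambda)u\|_{E^k}\lesssim\lambda^{k-n}\|u\|_{E^n}.
\end{equation}
Writing the two factors of $\Pi_\lambda$ as convolutions on the plane and on the circle, we also see that
\begin{equation}\label{motions}
Z^\alpha\Pi_\lambda\ \text{is an integral of rigid motions against a measure of mass }O(\lambda^{|\alpha|}).
\end{equation}

We fix $\gamma=10^{-4}$, a small absolute constant $\delta>0$ with $1/\delta\in\mathbb N$, and $N=1000/\delta$. Given a large number $T$, set
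\[
K=T^\delta,\qquad\rho=\rho_T=10^{-3}K^{-1},\qquad M=T^{1/100}.
\]
Space-time norms $L^pL^r$ are taken over an interval $I=[T,T']\subset[T,2T]$, and $J$ denotes a subinterval of $I$. Constants in $\lesssim$ may depend on $\delta,\nu,b,F$. We write $X\la Y$ if $X\lesssim K^CY$, where $C$ is an \emph{absolute} constant, independent of $\delta$. Only finitely many such $C$ occur, and $\delta$ is chosen so that $C\delta<\gamma/10$ for all of them.

The small parameter $\ep$ will be the size of the solution. A function is \emph{negligible} if it is $O(\ep T^{-100})$ in $H^{10}$, uniformly in time. It is negligible in a region if this holds after a smooth cutoff to the region. Negligible errors are later multiplied by at most $T^5$, and inside a multilinear term they keep the full power of $\ep$. We omit them from the estimates.

Suppose that a symbol on $\R^2\times\R^2$ is supported in a ball of radius $O(K)$, and that its derivatives up to order five are $\la1$. Then its inverse Fourier transform has $L^1$ norm $\la1$, so the bilinear operator it defines obeys H\"older's inequality with $\la$. We call such a symbol \emph{admissible}.

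\subsection{The energy identity and local theory}

Fix $n\ge10$. A \emph{quadratic term} is a linear combination of products
\[
(Z^{\beta_1}w)^\pm(Z^{\beta_2}w)^\pm,\qquad|\beta_i|\le n,\quad|\beta_1|+|\beta_2|\le n+1 .
\]
A \emph{cubic term} is a finite sum of products $G(w)\prod_{i=1}^l(Z^{\beta_i}w)^\pm$, with $G$ smooth, $l\ge3$, $|\beta_i|\le n$ and $\sum|\beta_i|\le n+2$. Put
\[
\omega=\frac1{1+\nu|w|^2},\qquad\Gamma=2\nu\omega\bar w,\qquad A=b(w)-2\im(\Gamma\nabla w),\qquad\mathcal A=A\cdot\nabla+\tfrac12\dv A .
\]
Since $A$ is real, $\mathcal A$ is skew-symmetric.

\begin{Lem}\label{L:id}
Let $w$ be a small smooth solution of \eqref{NLS} and $|\alpha|\le n$. Up to quadratic and cubic terms,
\begin{equation}\label{ZN}
Z^\alpha\cN(w)=(2\Gamma\nabla w-ib(w))\cdot\nabla Z^\alpha w .
\end{equation}
There are a quadratic term $\cQ$ and a cubic term $\cC$ such that $v=\omega Z^\alpha w$ satisfies
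\begin{equation}\label{veq}
\partial_tv=i(\Delta-1)v-\mathcal Av+\cQ+\cC,\qquad\frac d{dt}\|v\|_2^2=2\re(\cQ+\cC,v).
\end{equation}
\end{Lem}

\begin{proof}
The span of $\partial_1,\partial_2,\Omega$ is closed under commutators, so \eqref{ZN} follows from the Leibniz rule and Taylor's formula for $b$ and $F$. Next,
\[
(i\partial_t+\Delta-1)v=\omega Z^\alpha\cN+2\nabla\omega\cdot\nabla Z^\alpha w+(i\partial_t\omega+\Delta\omega)Z^\alpha w .
\]
The last term is cubic by \eqref{NLS}. As $\nabla\omega=-\omega\re(\Gamma\nabla w)$, the terms with $\nabla Z^\alpha w$ add up to $-i\omega A\cdot\nabla Z^\alpha w$. This differs from $-i\mathcal Av$ by quadratic and cubic terms.
\end{proof}

We shall use the interpolation inequality on a unit square $B$,
\begin{equation}\label{interp}
\|\nabla u\|_{L^2(B)}\lesssim\lambda\|u\|_{L^2(B)}+\lambda^{1-k}\|u\|_{H^k(B)},\qquad\lambda\ge1 .
\end{equation}

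\begin{Lem}\label{L:local}
If $w_0\in\cS$ is small in $H^{10}$, then \eqref{NLS} has a unique local solution that is continuous with values in $\cS$. It can be continued as long as its $H^{10}$ norm stays small.
\end{Lem}

\begin{proof}
This is the usual energy method. Add $\sigma\Delta w$, $0<\sigma<1$, to the expression for $\partial_tw$. In \eqref{veq} with $Z^\alpha=\partial^\alpha$, this changes $\partial_t\omega$ harmlessly and adds at most $\sigma\int\Delta(\omega^2)|\partial^\alpha w|^2$ to $\frac d{dt}\|v\|_2^2$. Also $\|\cQ+\cC\|_2\le C(\|w\|_{H^{n-1}})\|w\|_{H^n}$ by Sobolev's inequality. By induction on $n$, all $H^n$ norms are bounded uniformly in $\sigma$ on a time interval determined by $\|w_0\|_{H^{10}}$. Letting $\sigma\to0$ gives a solution.

For $\theta=\min(\langle x\rangle,L)$, inequality \eqref{interp} with $\lambda\sim\theta$ gives $\frac d{dt}\|\theta^kw\|_2^2\lesssim\|\theta^kw\|_2^2+\|w\|_{H^k}^2$, uniformly in $L$. So the solution stays in $\cS$.

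The difference $z$ of two solutions $w_1,w_2$ satisfies
\[
(i\partial_t+\Delta)z=(\Gamma_1\nabla w_1+\Gamma_2\nabla w_2-ib(w_1))\cdot\nabla z+O(|z|).
\]
The computation in Lemma \ref{L:id} gives $\frac d{dt}\int\omega_1\omega_2|z|^2\lesssim\|z\|_2^2$, whence uniqueness.
\end{proof}

\subsection{Decay of localized waves}

For $1\le S\le T$, we call $h$ an \emph{$S$-piece} if
\[
\|h\|_{E^N}\lesssim\ep,\qquad\|h\|_{L^2(|x|\ge20KS)}\lesssim\ep T^{-300}.
\]
Its \emph{truncation} is $\tilde h=\varphi(|x|/(50KS))\Pi_Kh$. This function is supported in $|x|\le50KS$ and has only angular modes $e^{in\theta}$ with $|n|\le K$. By \eqref{tail} and interpolation, $h-\tilde h$ is negligible.

If $g$ is supported in $|x|\le R$ and has only angular modes $|n|\le K$, then
\begin{equation}\label{bessel}
|\hat g(\xi)|\lesssim K^{3/2}(R/|\xi|)^{1/2}\|g\|_2 .
\end{equation}
Indeed, for $g=\sum g_n(r)e^{in\theta}$ we have $|\hat g(\xi)|\le\sum_n\int_0^R|J_n(r|\xi|)||g_n(r)|r\,dr$, and the Bessel functions satisfy $|J_n(s)|\lesssim\langle n\rangle s^{-1/2}$ by van der Corput's lemma.

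\begin{Lem}\label{L:decay}
Let $h$ be an $S$-piece with $S\le T/K^3$. For $t\in[T,2T]$, up to a negligible error,
\[
\|U(t)h\|_\infty\la T^{-1}\big(S^{1/2}\|h\|_2+S\|\hat h\|_{L^2(|\xi|\le\rho)}\big).
\]
\end{Lem}

\begin{proof}
We have $|U(t)\tilde h(x)|=(2t)^{-1}|\hat g(x/2t)|$ with $g=e^{i|y|^2/4t}\tilde h$. So \eqref{bessel} gives the claim for $|x|\ge\rho T/4$.

Now let $|x|\le\rho T/4$. By non-stationary phase, the kernel of $U(t)(1-P_\rho)P_K$ is $O(T^{-k})$ for every $k$ on the disk of radius $\rho T/2$. Since $KS\ll\rho T$, the contribution of $(1-P_\rho)h$ is negligible. The function $P_\rho h$ is negligible outside $|y|\le K^2S$. The $L^1$--$L^\infty$ estimate therefore gives $\|U(t)P_\rho h\|_\infty\lesssim T^{-1}K^2S\|P_\rho h\|_2$.
\end{proof}

\subsection{An estimate on the second harmonic}

Fix a smooth radial function $\chi_1$, supported in $1<|\xi|<2$ and equal to $1$ for $1.05\le|\xi|\le1.8$.

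\begin{Lem}\label{L:kato}
Let $h_1,h_2$ be smooth and supported in $|x|\le R$, and put $u_j=U(t)h_j$. Then
\[
\Big\|\int_JU(-t)\chi_1(D)(u_1u_2)\,dt\Big\|_2\lesssim R^{1/2}\|u_1u_2\|_{L^2(J\times\R^2)} .
\]
\end{Lem}

\begin{proof}
Insert the kernel of $U(t)$ and use $|x-y|^2+|x-z|^2=2|x-\frac{y+z}2|^2+\frac12|y-z|^2$. This gives
\begin{equation}\label{com}
U(-t)(u_1u_2)=e^{-it}e^{-it\Delta/2}H(t),\qquad H(t,x)=\frac1{8\pi it}\int e^{i|y|^2/8t}h_1\Big(x+\frac y2\Big)h_2\Big(x-\frac y2\Big)dy .
\end{equation}
The function $H(t)$ is supported in $|x|\le R$, and $\|H(t)\|_2=\|u_1u_2(t)\|_2$. So the claim is dual to the local smoothing estimate
\[
\|e^{it\Delta/2}\chi_1(D)\phi\|_{L^2(\R\times\{|x|\le R\})}\lesssim R^{1/2}\|\phi\|_2 .
\]
To recall its proof, we may assume that $|\xi_1|\ge\frac12$ on the support of $\hat\phi$. Plancherel's theorem in $(t,x_2)$ bounds the $L^2_{t,x_2}$ norm uniformly in $x_1$, and we integrate over $|x_1|\le R$.
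\end{proof}

\subsection{Estimates on trilinear forms}

For a function $a$ on $I\times\R^2$, define the seminorm
\[
[a]=\sup\Big|\int_J\int_{\R^2}a\,(U(t)\phi_1)^\pm(U(t)\phi_2)^\pm\,dx\,dt\Big| .
\]
The supremum is over all intervals $J\subset I$, all signs, and all $\phi_j$ with $\|\phi_j\|_2\le1$ and Fourier support in $|\xi|\le M$. This seminorm is invariant under conjugation and under rigid motions of $\R^2$. By the $L^4$ Strichartz estimate,
\begin{equation}\label{crude}
[a]\lesssim\|a\|_{L^2L^2}.
\end{equation}

\begin{Lem}\label{L:tri}
We have $[U(t)h]\lesssim T^{-1/4}\|h\|_1$. If $h$ has only angular modes $|n|\le K$, then also $[U(t)h]\la MT^{1/8}\|h\|_2$.
\end{Lem}

\begin{proof}
Let $\zeta,\sigma$ be the frequencies of the two test functions and $\xi_0$ the frequency of $h$. Up to conjugation, the form has the kernel $(2\pi)^{-1}\hat h(\xi_0)^\pm\int_Je^{it\Phi}dt$. According to the number of conjugated test functions, there are three cases:
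\begin{center}
\begin{tabular}{lll}
(0)& $\xi_0=-\zeta-\sigma$, & $\Phi=|\zeta+\sigma|^2+|\zeta|^2+|\sigma|^2+3$;\\
(1)& $\xi_0=\sigma-\zeta$, & $\Phi=2\zeta\cdot\sigma-2|\zeta|^2-1$;\\
(2)& $\xi_0=\zeta+\sigma$, & $\Phi=2\zeta\cdot\sigma-1$.
\end{tabular}
\end{center}

\emph{The first estimate.} Write $\hat h$ as an integral of exponentials and absorb these into the test functions. It remains to bound the operator with kernel $\int_Je^{it\Phi}dt$ on $L^2$.

In case (0), the kernel is the difference of two values of $e^{it\Phi}/(i\Phi)$. The function $1/\Phi$ is the Fourier transform of an integrable function on $\R^4$, and the operator with kernel $e^{it\Phi}$ has norm $\pi/t$. So the norm is $O(T^{-1})$.

In cases (1) and (2), $\Phi=2\zeta\cdot\sigma-c|\zeta|^2-1$ with $c\in\{2,0\}$. By Plancherel's theorem we must show that $\|G\|_2\lesssim T^{-1/4}\|g\|_2$ for
\[
G(\zeta)=\int_Je^{-it(c|\zeta|^2+1)}g(2t\zeta)\,dt .
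\]
For a unit vector $e$ and $s>0$,
\[
G(se)=\frac1{2s}\int_{2sJ}e^{-ir\psi(s)}g(re)\,dr,\qquad\psi(s)=\frac{cs}2+\frac1{2s},\qquad\psi''(s)=s^{-3}.
\]
Let $\lambda\in2^{\mathbb Z}$ and $L_\lambda=[2\lambda T,8\lambda T]$. For given $r,r'$, the set of $s\in[\lambda,2\lambda]$ with $r,r'\in2sJ$ is an interval. Expanding the square and applying van der Corput's lemma in $s$, we get
\[
\int_\lambda^{2\lambda}|G(se)|^2s\,ds\lesssim\lambda^{1/2}\iint_{L_\lambda\times L_\lambda}\frac{|g(re)||g(r'e)|}{|r-r'|^{1/2}}\,dr\,dr'\lesssim T^{-1/2}\int_{L_\lambda}|g(re)|^2r\,dr .
\]
We sum over $\lambda$ and integrate over $e$.

\emph{The second estimate.} We use Schur's test. Put $h^*(r)=\sup_{|\xi|=r}|\hat h(\xi)|$, so that $\int(h^*)^2r\,dr\lesssim K\|h\|_2^2$. The kernel is $O(h^*(|\xi_0|)k(\Phi))$, where $k(y)=(|y|+1/T)^{-1}$. Fix one of $\zeta,\sigma$, call it $\zeta_0$, and integrate in $\xi_0$ in polar coordinates $(r,\theta)$, $r\le2M$. The result is
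\begin{equation}\label{row}
\la\|h\|_2\Big(\int_0^{2M}\Theta(r)^2r\,dr\Big)^{1/2},\qquad\Theta(r)=\int_0^{2\pi}k(\Phi)\,d\theta .
\end{equation}
In case (0), $\Theta\lesssim1$. Otherwise $\Phi=\ell\cos\theta-c'$, where $\theta$ is measured from $\zeta_0$, $\ell=2r|\zeta_0|$, and
\[
c'=\begin{cases}1&\text{in case (1) with }\zeta_0=\zeta,\\ 2r^2+1&\text{in case (1) with }\zeta_0=\sigma,\\ 2|\zeta_0|^2+1&\text{in case (2).}\end{cases}
\]
If $\ell\le\frac12$, then $\Theta\lesssim1$. If $\ell\ge\frac12$, which forces $|\zeta_0|\ge1/(8M)$, then
\[
\Theta(r)\lesssim\int_0^\ell\frac{k(y-c')}{\sqrt{\ell-y}}\,dy\lesssim k(\ell-c')^{1/2}\log T .
\]
When $c'$ does not depend on $r$, we have $\int_0^{2M}k(\ell-c')r\,dr\lesssim M^2\log T$, so \eqref{row} is $\la M\|h\|_2$. When $c'=2r^2+1$, the set $\{r:|\ell-c'|\le y\}$ has measure $O(y^{1/2})$. Then $\int_0^{2M}k(\ell-c')r\,dr\lesssim MT^{1/2}$, and \eqref{row} is $\la MT^{1/4}\|h\|_2$. This happens for at most one of the two integrals in Schur's test, and their geometric mean gives the claim.
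\end{proof}

\subsection{Functions of bounded quadratic variation}

For a continuous $g:I\to L^2$, let
\[
|g|_{V^2}^2=\sup_{t_0<t_1<\cdots}\sum_k\|g(t_{k+1})-g(t_k)\|_2^2,\qquad\|g\|_{V^2}=\|g\|_{L^\infty L^2}+|g|_{V^2}.
\]
For $2<p<\infty$ and $\frac1p+\frac1r=\frac12$, one has $\|U(t)g(t)\|_{L^pL^r}\lesssim\|g\|_{V^2}$. This is the Strichartz estimate combined with the embedding $V^2\subset U^p$; see \cite[Section 2]{HHK}. Taking $r=1/\delta$ and using the inequalities of H\"older and Bernstein, we obtain
\begin{equation}\label{str}
\|P_KU(t)g(t)\|_{L^2L^\infty}\la\|g\|_{V^2}.
\end{equation}
Given $n\ge1$, start a new step whenever $g$ has moved by $n^{-1/2}|g|_{V^2}$. This produces a step function $g_n$, whose values are values of $g$, such that
\begin{equation}\label{step}
g_n\text{ has at most }n+1\text{ steps},\qquad\|g-g_n\|_{L^\infty L^2}\le n^{-1/2}|g|_{V^2}.
\end{equation}

\begin{Lem}\label{L:transfer}
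Let $g,g_1,g_2\in C^1(I;L^2)$ have Fourier support in $|\xi|\le M$.

(i) For all $J\subset I$,
\[
\Big|\int_J\int a\,(Ug_1)^\pm(Ug_2)^\pm\,dx\,dt\Big|\le[a]\prod_{j=1,2}\big(\|g_j(T)\|_2+\|\partial_tg_j\|_{L^1L^2}\big).
\]

(ii) Suppose that $\|a\|_{L^1L^\infty}\le\Lambda$ and $[a]\le\sigma^3\Lambda$, where $0<\sigma\le1$. Then the function $G(t)=\int_T^tP_MU(-s)\big(a\,(Ug)^\pm\big)ds$ satisfies $\|G\|_{V^2}\lesssim\sigma^{1/2}\Lambda\|g\|_{V^2}$.
\end{Lem}

\begin{proof}
For (i), insert $g_j(t)=g_j(T)+\int_I\mathbf 1_{s\le t}\,\partial_sg_j\,ds$. For (ii), use duality and \eqref{step} with $n\sim\sigma^{-2}$. Every increment of $G$ is at most
\[
\big((n+1)[a]+n^{-1/2}\Lambda\big)\|g\|_{V^2}\lesssim\sigma\Lambda\|g\|_{V^2}.
\]
The total variation of $G$ is at most $\Lambda\|g\|_{V^2}$. The product of these two bounds controls $|G|_{V^2}^2$.
\end{proof}

\section{Proof of the main theorem}\label{S3}

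Sections \ref{s:form} to \ref{s:prop} prove global existence and decay. Section \ref{s:scat} proves the statements on scattering. It suffices to consider $t\ge0$.

\subsection{Formulation}\label{s:form}

Let $w\in C([0,t_*];\cS)$ be a solution. Its profile satisfies $\partial_tf=-iU(-t)\cN(w)$. From now on $S$ and $T$ range over $1,2,4,\dots$, and $I=I_T=[T,2T]\cap[0,t_*]$. Define
\[
X(t_*)=\sup_{t\le t_*}\|w(t)\|_{E^N}+\sup_{T\le t_*}T^{\frac12-\gamma}|f|_{V^2(I_T)}+\sup_{T\le t_*}\sup_{t\in I_T}T^{1-3\gamma}\|\hat f(t)-\hat f(T)\|_{L^2(|\xi|\le\rho_T)} .
\]

\begin{Prop}\label{P}
If $\ep$ is sufficiently small, $\ep_0\le\ep$ and $X(t_*)\le\ep$, then $X(t_*)\lesssim\ep_0+\ep^{3/2}$, uniformly in $t_*$.
\end{Prop}

We assume the hypotheses of the proposition. On a bounded time interval the required bounds follow from $\|\cN\|_2\lesssim\ep^2$ and \eqref{veq}. So we may always take $T$ large. We put
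\[
f_1=f(1),\qquad f_S=f(S)-f(S/2)\quad(S\ge2).
\]
By hypothesis, for $S\le T$,
\begin{equation}\label{pieces}
\|f_S\|_2\lesssim\ep S^{-\frac12+\gamma},\qquad\|\hat f_S\|_{L^2(|\xi|\le\rho_T)}\lesssim\ep S^{-1+3\gamma}.
\end{equation}

\subsection{Localization and decay}

\begin{Lem}\label{L:loc}
For every large $T$ and $0\le t\le\min(2T,t_*)$,
\[
\|w(t)\|_{L^2(|x|\ge K(1+t))}+\|f(t)\|_{L^2(|x|\ge5K(1+t))}\lesssim\ep T^{-400}.
\]
\end{Lem}

\begin{proof}
Let $\Psi=(1+e^{K(1+t)-\langle x\rangle})^{-1}$, $\Psi_1=\Psi-\Psi^2$ and $Y(t)=\int\Psi|w|^2dx$. Then $\partial_t\Psi=-K\Psi_1$ and $|\nabla\Psi|\le\Psi_1$. Both weights vary by a bounded factor on unit squares. Since $|\cN|\lesssim(|w|+|\nabla w|)|w|$,
\[
Y'\le-K\int\Psi_1|w|^2+2\int\Psi_1|w||\nabla w|+C\int(\Psi_1+\Psi^2)(|w|+|\nabla w|)|w|^2 .
\]
Apply \eqref{interp} with $k=N$ and $\lambda$ a small multiple of $K$. The second term is then at most $\frac K2\int\Psi_1|w|^2+C\ep^2K^{1-N}$. The part of the third term with $\Psi_1$ is also absorbed by the first term. For the part with $\Psi^2$, the inequality $\|w\|_{W^{1,\infty}(B)}^2\lesssim\|w\|_{L^2(B)}\|w\|_{H^6(B)}$ on unit squares gives $\|\Psi(|w|+|\nabla w|)\|_\infty\lesssim Y^{1/4}$. Hence
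\[
Y'\lesssim\ep^2T^{-999}+Y^{5/4},\qquad Y(0)\lesssim\ep^2K^{-4N}.
\]
As long as $Y\le T^{-8}$, Gronwall's inequality gives $Y\lesssim\ep^2T^{-998}$. By continuity this holds on the whole interval, which proves the bound for $w$. The bound for $f$ follows from \eqref{tail}, because the kernel of $U(-t)P_K$ decreases rapidly in $|x|\ge4K(1+t)$.
\end{proof}

Thus $f(S)$ and $f_S$ are $S$-pieces for $S\le\min(T,t_*)$. So are their images under a fixed multiplier with symbol in $C_c^\infty$. Let $S_*$ be the largest dyadic number not exceeding $T/K^3$. On $I$ we split
\[
w=\wn+\wf,\qquad\wn=U(t)f(S_*)=\sum_{S\le S_*}U(t)f_S .
\]
By Lemma \ref{L:decay}, \eqref{pieces} and \eqref{str},
\begin{gather}
\|U(t)f_S\|_{L^\infty L^\infty}\la\ep T^{-1}S^{3\gamma}\qquad(S\le S_*),\label{near}\\
\|f-f(S_*)\|_{V^2}+\|\wf\|_{L^2L^\infty}\la\ep T^{-\frac12+\gamma}.\label{far}
\end{gather}

\begin{Lem}\label{L:bounds}
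For $u=w$ and for $u=\wn$,
\[
\|u\|_{L^2L^\infty}\la\ep T^{-\frac12+3\gamma},\qquad\|u\|_{L^3L^6}\la\ep T^{-\frac13},\qquad[u]\lesssim\ep T^{-\frac1{20}}.
\]
Moreover, $\|\wn\|_{L^\infty L^4}\la\ep T^{-1/2}$ and $\|w\|_{L^\infty L^4}\la\ep T^{-1/2+\gamma}$.
\end{Lem}

\begin{proof}
The first bound follows from \eqref{near} and \eqref{far}. Interpolating \eqref{near} with \eqref{pieces} gives
\[
\|U(t)f_S\|_{L^3L^6}\la\ep T^{-1/3}S^{-1/7},\qquad\|U(t)f_S\|_{L^\infty L^4}\la\ep T^{-1/2}S^{-1/5},
\]
which can be summed. Both norms of $\wf$ are $\la\ep T^{-1/2+\gamma}$, by \eqref{far}, \eqref{tail} and Bernstein's inequality.

It remains to estimate $[u]$. By \eqref{crude} we may replace $f_S$ by its truncation, whose $L^1$ norm is $\la S\|f_S\|_2$. The geometric mean of the two bounds in Lemma \ref{L:tri} gives
\[
[U(t)f_S]\la MT^{-1/16}S^{1/2}\|f_S\|_2\lesssim\ep MT^{-1/16}S^\gamma .
\]
For $\wf$, apply \eqref{step} to $g=\Pi_K(f-f(S_*))$ with $n\sim T^{1/4}$. Using Lemma \ref{L:tri} on each step and \eqref{crude} for the remainder, we find
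\[
[\wf]\la\big(nMT^{1/8}+n^{-1/2}T^{1/2}\big)\ep T^{-\frac12+\gamma}\lesssim\ep MT^{-\frac18+\gamma}.
\]
Since $\frac1{16}-\frac1{100}-2\gamma>\frac1{20}$, the claim follows.
\end{proof}

By \eqref{tail} and Bernstein's inequality, the Lebesgue norm bounds of this lemma also hold for derivatives $\partial^\beta w$ whose order is bounded by an absolute constant.

\subsection{Estimates on the profile}\label{s:profile}

Here we replace $w$ by $P_Kw$ in $\cN(w)$, at the cost of a negligible error. By Lemma \ref{L:bounds},
\begin{equation}\label{cubic}
\|\cN(w)-Q(w)\|_{L^1L^2}\la\ep^3T^{-1},\qquad\|\cN(w)\|_{L^{3/2}L^3}\la\ep^2T^{-2/3}.
\end{equation}
The term $Q(w)$ is a linear combination of expressions $B(w,w)$, where $B(u_1,u_2)=u_1^\pm\partial^\alpha u_2^\pm$ and $|\alpha|\le1$.

\subsubsection{Interactions with the far part}

The terms $B(P_Kw,P_K\wf)$ and $B(P_K\wf,P_K\wn)$ have frequencies at most $2K\le M/2$. We apply Lemma \ref{L:transfer}(ii), taking for $Ug$ the factor that comes from $\wf$. Lemma \ref{L:bounds} and the translation invariance of $[\,\cdot\,]$ allow us to take $\Lambda\la\ep T^{3\gamma}$ and $\sigma=T^{-1/60}$. By \eqref{far}, the contribution of these terms to $f(t)-f(T)$ has $V^2$ norm
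\begin{equation}\label{farest}
\la\ep^2T^{-\frac12-\frac1{120}+4\gamma},\qquad\text{hence}\quad\lesssim\ep^2T^{-\frac12-\frac1{200}}.
\end{equation}

\subsubsection{Non-resonant interactions of the near part}

Let $u=P_K\wn$, which is a free wave. Take a smooth partition of unity $\{\psi_j\}$ on $|\xi|\le K$, with $O(K^4)$ elements adapted to disks $|\xi-\eta_j|\le\rho$. The function $f(S_*)$ is negligible outside $|x|\le20T/K^2$. By non-stationary phase, $\psi_j(D)u$ is therefore negligible outside $|x-2t\eta_j|\le4\rho t$. These disks are disjoint if $|\eta_j-\eta_k|>4\rho$.

So in $Q(u)$, and in $\chi(D)u\cdot q(D)\chi(D)u$, we may keep only the pairs with $|\eta_j-\eta_k|\le4\rho$. The frequencies $\eta,\zeta$ of the two copies of $u$ then satisfy
\[
|\eta-\zeta|\le6\rho,\qquad|\eta|,|\zeta|\le K+2\rho .
\]
For $u\bar u$ the phase is $|\eta-\zeta|^2+1-|\eta|^2+|\zeta|^2\ge\frac12$. For $\bar u\bar u$ it is at least $3$. For $uu$ it is \eqref{phase}, which is within $0.02$ of both $2|\eta|^2-1$ and $2|\zeta|^2-1$. Hence $|\Phi|\ge\frac14$ on the support of $1-\chi(\eta)\chi(\zeta)$.

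It follows that $Q(u)-\chi(D)u\cdot q(D)\chi(D)u$ is a sum of bilinear expressions whose symbols remain admissible after division by their phases. We estimate the Duhamel integral over $J$ either directly or by carrying out the time integration. Its $L^2$ norm is
\begin{equation}\label{nonres}
\la\min(1,|J|)\,\|u\|_{L^\infty L^4}^2\la\ep^2T^{-1}\min(1,|J|).
\end{equation}
In the remaining product, the pairs that we kept have $1.05\le|\eta+\zeta|\le1.8$, so we may insert $\chi_1(D)$. Define
\[
\cR(J)=\int_JU(-t)\chi_1(D)\big(\chi(D)\wn\cdot q(D)\chi(D)\wn\big)\,dt .
\]
Combining \eqref{cubic}, \eqref{farest} and \eqref{nonres}, we obtain for $t\in I$
\begin{equation}\label{decomp}
f(t)-f(T)=-i\cR([T,t])+\mathcal E(t),\qquad\|\mathcal E\|_{L^\infty L^2}\lesssim\ep^2T^{-\frac12-\frac1{200}},\qquad|\mathcal E|_{V^2}\la\ep^2T^{-\frac12}.
\end{equation}

\subsubsection{The resonant interaction}

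The Fourier transform of $\cR(J)$ vanishes for $|\xi|\le1$. Since \eqref{decomp} holds at every scale, the frequencies that enter $\cR$ obey a better bound than \eqref{pieces}:
\begin{equation}\label{input}
\|h_S\|_2\lesssim\ep S^{-\frac12-\frac1{200}},\qquad h_S:=\chi(D)f_S .
\end{equation}
Lemma \ref{L:decay} now gives $\|U(t)h_S\|_\infty\la\ep T^{-1}S^{-1/200}$ for $S\le S_*$. The same bounds hold for $q(D)h_S$.

Write $\cR=\sum_{S,S'\le S_*}\cR_{S,S'}$, where $\cR_{S,S'}$ has the inputs $h_S$ and $q(D)h_{S'}$. Truncate both inputs and apply Lemma \ref{L:kato} with $R=50K\max(S,S')$. We estimate the factor with the larger index in $L^2$ and the other in $L^\infty$. This yields
\begin{equation}\label{res}
\|\cR_{S,S'}(J)\|_2\la\ep^2|J|^{1/2}T^{-1}(SS')^{-1/200}.
\end{equation}
The truncation errors carry a factor $|J|$, so they obey the same bound. Summing in $S,S'$ and using \eqref{decomp}, we conclude that
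\begin{equation}\label{imp1}
|f|_{V^2(I)}\la\ep^2T^{-1/2}.
\end{equation}

\subsubsection{Low output frequencies}

In $P_{2\rho}Q(P_Kw)$ all three phases have modulus at least $\frac12$. For $w\bar w$ this is because $||\eta|^2-|\zeta|^2|\le4K\rho$. We integrate by parts in time, which produces admissible symbols. With \eqref{cubic} and Lemma \ref{L:bounds}, we get for $t\in I$
\begin{equation}\label{imp2}
\|P_{2\rho}(f(t)-f(T))\|_2\la\|w\|_{L^\infty L^4}^2+\|w\|_{L^3L^6}\|\cN\|_{L^{3/2}L^3}+\ep^3T^{-1}\la\ep^2T^{-1+2\gamma}.
\end{equation}

\subsection{The energy estimate}

Let $|\alpha|\le N$, and let $v,\cQ,\cC$ be as in Lemma \ref{L:id} with $n=N$.

\begin{Lem}\label{L:energy}
For $t\in I$, $\big|\|v(t)\|_2^2-\|v(T)\|_2^2\big|\lesssim\ep^3T^{-1/300}$.
\end{Lem}

The proof occupies the rest of this subsection.

\subsubsection{Size of the cubic and quadratic terms}

Split $w=\Pi_\lambda w+(1-\Pi_\lambda)w$ with $\lambda=T^{1/(N-2)}$. By \eqref{tail}, \eqref{motions} and Lemma \ref{L:bounds}, for $|\beta|\le N-2$,
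\[
\|Z^\beta w\|_{L^2L^\infty}\lesssim\lambda^{|\beta|}\big(\|w\|_{L^2L^\infty}+\ep T^{1/2}\lambda^{2-N}\big)\la\ep T^{-\frac12+3\gamma+\frac{|\beta|}{N-2}}.
\]
In a cubic term, put the factor of highest order in $L^\infty L^2$, the next two in $L^2L^\infty$, and the others in $L^\infty L^\infty$. The orders of the second and third factors add up to at most $\frac23(N+2)$. Hence every cubic term satisfies
\begin{equation}\label{Cest}
\|\cC\|_{L^1L^2}\lesssim\ep^3T^{-1/4}.
\end{equation}

For dyadic $\lambda\ge1$ let $\pi_\lambda=\Pi_\lambda-\Pi_{\lambda/2}$, with $\Pi_{1/2}:=0$. Decompose both factors of a quadratic term, and group the products according to the smaller index. Then $\cQ$ is a linear combination of sums $\sum_\lambda a_\lambda^\pm V_\lambda^\pm$, where
\[
a_\lambda=\lambda^{|\beta_2|-N}Z^{\beta_1}\pi_\lambda w,\qquad V_\lambda=\lambda^{N-|\beta_2|}Z^{\beta_2}(1-\Pi_{\lambda'})w,\qquad\lambda'\in\{\lambda/2,\lambda\}.
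\]
By \eqref{tail}, the map $w\mapsto V_\lambda$ is bounded from $E^N$ to $L^2$ uniformly in $\lambda$. It commutes with $U(t)$ and $P_M$. Since $|\beta_1|+|\beta_2|\le N+1$, Bernstein's inequality gives $\|a_\lambda\|_\infty\lesssim\ep\lambda^{2-N}$, so the terms with $\lambda>K$ can be discarded. By \eqref{motions}, $a_\lambda$ is an integral of rigid motions of $w$ against a measure of mass $O(\lambda)$. Thus, for $\lambda\le K$,
\begin{equation}\label{aest}
\|a_\lambda\|_{L^2L^\infty}\la\ep T^{-\frac12+3\gamma},\qquad[a_\lambda]\la\ep T^{-\frac1{20}}.
\end{equation}
In particular, every quadratic term satisfies
\begin{equation}\label{Qest}
\|\cQ\|_{L^2L^2}\la\ep^2T^{-\frac12+3\gamma}.
\end{equation}

By \eqref{veq} and \eqref{Cest}, it remains to estimate $\int_J(\cQ,v)\,dt$. We split
\begin{equation}\label{split}
v=P_{M/4}\big((\omega-1)Z^\alpha w\big)+P_{M/4}Z^\alpha w+(1-P_{M/4})v .
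\end{equation}
The first part contributes at most $C\ep\|\cQ\|_{L^\infty L^2}\|w\|_{L^2L^\infty}^2\lesssim\ep^3T^{-1/2}$.

\subsubsection{Moderate frequencies}

In the contribution of the second part of \eqref{split} we may replace $V_\lambda$ by $P_MV_\lambda$, because $a_\lambda$ has frequencies at most $K\le M/4$. Write the right side of \eqref{ZN} in divergence form. Together with \eqref{Cest} and \eqref{Qest}, this gives
\[
\|P_M\cN\|_{L^1E^N}\la\ep^2MT^{3\gamma}.
\]
This norm controls the time derivatives of $U(-t)P_MV_\lambda$ and $U(-t)P_{M/4}Z^\alpha w$ in $L^1L^2$. By Lemma \ref{L:transfer}(i) and \eqref{aest},
\[
\Big|\int_J(\cQ,P_{M/4}Z^\alpha w)\,dt\Big|\la\ep^3M^2T^{-\frac1{20}+6\gamma}=\ep^3T^{-\frac3{100}+6\gamma}.
\]

\subsubsection{High frequencies}

Let $R=10KT$, $\mathbf n=\nabla\sqrt{R^2+|x|^2}$, $z=\langle D\rangle^{-1/2}v$ and
\[
\mathcal B=-i\langle D\rangle^{-1/2}\big(\mathbf n\cdot\nabla+\tfrac12\dv\mathbf n\big)\langle D\rangle^{-1/2}.
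\]
This is a self-adjoint operator with symbol in $S^0_{1,0}$, uniformly in $R$. Since $\mathcal A$ has order one, the pseudodifferential calculus gives
\[
\|\mathcal B\|_{L^2\to L^2}\lesssim1,\qquad\|\mathcal A\mathcal B-\mathcal B\mathcal A\|_{L^2\to L^2}\lesssim\|A\|_{W^{k,\infty}}
\]
for an absolute integer $k$. By \eqref{veq} and the virial identity,
\begin{align*}
\frac d{dt}(\mathcal Bv,v)={}&2\sum_{j,l}\int\partial_j\mathbf n_l\,\re(\partial_jz\,\partial_l\bar z)-\frac12\int(\Delta\dv\mathbf n)|z|^2\\
&+((\mathcal A\mathcal B-\mathcal B\mathcal A)v,v)+2\re(\mathcal Bv,\cQ+\cC).
\end{align*}
The matrix $\nabla\mathbf n$ is nonnegative, and it is $\gtrsim R^{-1}$ on $|x|\le2R$. Also $|\Delta\dv\mathbf n|\lesssim R^{-3}$ and $\|A\|_{L^1W^{k,\infty}}\la\ep T^{3\gamma}$. We integrate over $I$ and use \eqref{Cest} and \eqref{Qest} to obtain
\[
\int_I\int_{|x|\le2R}|\nabla z|^2\,dx\,dt\la\ep^2T^{1+3\gamma}.
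\]
The function $(1-P_{M/4})v$ is obtained from $\nabla z$ by a multiplier of order $-\frac12$ supported in $|\xi|\ge M/8$. Its kernel has $L^1$ norm $O(M^{-1/2})$, and it decreases rapidly, with all derivatives, for $|x|\ge1$. Hence
\begin{equation}\label{smooth}
\|(1-P_{M/4})v\|_{L^2(I\times\{|x|\le R\})}\la\ep M^{-1/2}T^{\frac12+\frac32\gamma}.
\end{equation}

To treat $|x|\ge R$, interpolate between Lemma \ref{L:loc} and the $E^N$ bound. This gives $\|(1-\varphi(|x|/R))w\|_{E^k}\lesssim\ep T^{-100}$ for $k\le2N/3$. Each product in $\cQ$ has a factor of order at most $(N+1)/2$, so $\|\cQ\|_{L^2(|x|\ge R)}\lesssim\ep^2T^{-100}$. With \eqref{Qest} and \eqref{smooth}, we conclude that
\[
\Big|\int_J(\cQ,(1-P_{M/4})v)\,dt\Big|\la\ep^3T^{-\frac1{200}+\frac92\gamma}.
\]
All three contributions are $\lesssim\ep^3T^{-1/300}$. This proves Lemma \ref{L:energy}.\qed

\subsection{Proof of Proposition \ref{P}}\label{s:prop}

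Since $\omega\sim1$, summing Lemma \ref{L:energy} over $T$ and $\alpha$ gives $\|w(t)\|_{E^N}^2\lesssim\ep_0^2+\ep^3$. By \eqref{imp1}, \eqref{imp2} and $K^C\le T^\gamma$, the other two parts of $X(t_*)$ are $O(\ep^2)$. This proves the proposition.\qed

\medskip
The quantity $X(t_*)$ is continuous in $t_*$, because $f$ is $C^1$ in time with values in $L^2$. Take $\ep=C_0\ep_0$ with a large constant $C_0$. For small $\ep_0$, Lemma \ref{L:local} and a continuity argument show that the solution is global and that $X(t_*)\le\ep$ for all $t_*$. Thus all the estimates above hold for every large $T$. Lemma \ref{L:bounds} gives \eqref{Tdecay}.

\subsection{Proof of scattering}\label{s:scat}

By \eqref{imp1}, $f(t)$ converges in $L^2$ to a function $w_+$. It belongs to $E^N\subset H^N$ by the uniform energy bound, and the convergence holds in $H^s$, $s<N$, by interpolation.

\subsubsection{Uniform convergence at the input frequencies}

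Each of $f(S)$, $h_S$, $\chi(D)f(S)$ and $q(D)\chi(D)f(S)$ is an $S$-piece for \emph{every} large $T\ge S$. Let $h$ be one of them. We apply the Cauchy--Schwarz inequality on the annuli between the radii $20(2^kT)^\delta S$, $k\ge0$, and use \eqref{tail}. This gives
\begin{equation}\label{L1}
\|h\|_{L^1(|x|\ge20KS)}+\|h-\tilde h\|_1\lesssim\ep T^{-100}.
\end{equation}
Take $h=h_S$ and $T$ a large fixed multiple of $S$. Then \eqref{bessel}, \eqref{input} and \eqref{L1} give $\|\hat h_S\|_\infty\lesssim\ep S^{-1/300}$. Hence $\chi\hat w_+=\sum_S\hat h_S$ is continuous and $O(\ep)$, and
\begin{equation}\label{unif}
\|\chi(\hat w_+-\hat f(S))\|_\infty\lesssim\ep S^{-1/300}.
\end{equation}

\subsubsection{The asymptotic formula and the sharp rate}

Let $J=[t,t']\subset[T,2T]$, and choose a dyadic $S_0\sim T^{1/20}$. By \eqref{res}, the terms $\cR_{S,S'}(J)$ with $\max(S,S')>S_0$ add up to $O(\ep^2T^{-1/2-\gamma})$. The other terms add up to the integral in Lemma \ref{L:kato}, where we take for $h_1,h_2$ the truncations of $\chi(D)f(S_0)$ and $q(D)\chi(D)f(S_0)$.

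In \eqref{com} we have $|e^{i|y|^2/8s}-1|\la S_0^2/T$ for $s\in J$, and $\|h_j\|_1\la\ep S_0$. Therefore
\[
\Big|\hat H(s,\xi)-\frac1{4is}\hat h_1\Big(\frac\xi2\Big)\hat h_2\Big(\frac\xi2\Big)\Big|\la\ep^2S_0^4T^{-2}\lesssim\ep^2T^{-9/5}.
\]
Put $\tau=|\xi|^2/2-1$, so that $d\xi=d\tau\,d\theta$. By Plancherel's theorem, $\int_Je^{is\tau}ds/s$ has norm $O(T^{-1/2})$ in $L^2_\xi$. By \eqref{L1} and \eqref{unif}, $\hat h_1\hat h_2$ differs from $q\chi^2\hat w_+^2$ by $O(\ep^2T^{-1/6000})$ uniformly. Finally, $\chi_1(\xi)=1$ on the support of $\chi(\xi/2)$. So \eqref{decomp} becomes
\[
\hat f(t',\xi)-\hat f(t,\xi)=-\frac14\big(q\chi^2\hat w_+^2\big)\Big(\frac\xi2\Big)\int_t^{t'}e^{is\tau}\,\frac{ds}s+O_{L^2}\big(\ep^2T^{-\frac12-\gamma}\big).
\]
Summing over the dyadic intervals that cover $[t,\infty)$ gives \eqref{Tasym}.

We have $\|\Xi\|_{L^2(\R)}^2=2\pi$. Hence the measures $t|\Xi(t\tau)|^2d\tau$ concentrate at $\tau=0$ with mass $2\pi$ as $t\to\infty$. Since $\chi\hat w_+$ is continuous, \eqref{Tlimit} follows.

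Finally, let $w_0=\sigma\phi$, so that $\ep\sim\sigma$. For fixed $S$, Duhamel's formula gives $\|f(S)-w_0\|_2=O(\sigma^2)$. Together with \eqref{L1}, this implies $\sigma^{-1}f(S)\to\phi$ in $L^1$ as $\sigma\to0$. By \eqref{unif}, $\sigma^{-1}\chi\hat w_+\to\chi\hat\phi$ uniformly. If $(q\hat\phi)(\eta_\theta)\not\equiv0$, the limit \eqref{Tlimit} is therefore positive for small $\sigma$. This completes the proof of Theorem \ref{T}.

Corollary \ref{C} follows, since \eqref{stereo} is a smooth change of variables near $e_3$ and small Sobolev and weighted norms of $m-e_3$ and $w$ are comparable. The uniform decay follows from \eqref{Tdecay} and the $H^N$ bound.\qed

\end{document}
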